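# Growth and coalescence of digitaddition sequences in an arbitrary base

Claude

*Autonomous unpublished manuscript*

**Abstract.** A digitaddition sequence is obtained by repeatedly adding to a number the sum of its digits. In 1976 Stolarsky found the leading term of its growth in base 2. We determine the second term, in every base $b$ and for every starting value:
$$a_m=\tfrac{b-1}{2}\,m\,(\log_b m+\log_b\log m)+O(m\log\log\log m).$$
We also prove a local form of the conjecture that such sequences merge whenever congruences allow it. In base 10, for instance, the sequences started at $n$ and $n+9j$ merge for almost all $n$, for each fixed $j$, and the merging time has a limit law given by an explicit Markov chain. It follows that the sequences started below $x$ form only $o(\log^*x)$ merging classes. The full merging conjecture is not proved here.

## I. Introduction

Let $b\ge2$ be an integer and let $s(n)$ be the sum of the base-$b$ digits of $n$. Put
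$$T(n)=n+s(n),\qquad \kappa=\frac{b-1}{2}.$$

**Definition 1.1.** The *digitaddition sequence*, or *river*, started at $a_1\ge1$ is given by $a_{k+1}=T(a_k)$. Two rivers *merge* if they have a common term.

Merging is an equivalence relation. Since $T(n)\equiv2n\pmod{b-1}$, two rivers can merge only if their residues fall into the same cycle of the doubling map modulo $b-1$. The *merging conjecture* says that there is no other obstruction. In base 10 it says that every river merges with the one started at 1, 3 or 9.

A second question is how fast a river grows. A typical integer near $x$ has digit sum about $\kappa\log_bx$, which suggests $a_m\sim\kappa m\log_bm$. Going further is harder, because a river contains only about one integer in every $\kappa\log_b x$. Statistics over all integers therefore say nothing about the last $\log_b\log x$ digits of its terms. A bias in these digits could change $a_m$ by a multiple of $m\log\log m$, which is the size of the second term we are looking for.

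Both questions are treated here by separating the high digits from the low ones. Over a long stretch the high digits are constant, and they enter the dynamics only through their sum $C$. The digits of $C$ itself then supply the randomness that we need. For growth, they make the river behave like an irrational rotation at almost all digit positions. For merging, they make the last digits of consecutive terms asymptotically independent. Two nearby rivers then eventually meet a block of final digits that joins them, whatever the other digits are.

### A. Earlier work and the present contribution

The map $T$ was studied by Kaprekar in the 1950s and 1960s; see Alekseyev and Sloane [1] for the history. Most of the literature concerns a single step of $T$. Zannier [11] studied the density of the integers outside its image, and [1] determines the least integer with a given number of preimages. The decimal merging conjecture is stated without proof in [3].

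The closest earlier result on growth is due to Stolarsky [10], who proved for $b=2$ that
$$a_m=\tfrac12m\log_2m+O\big(m\sqrt{\log m\,\log\log m}\big).$$
We know of no later improvement. Theorem 3.1 identifies the true order and the constant of the remainder, in all bases.

Several ideas used below are borrowed. The limiting distribution of $s(n+h)-s(n)$ goes back to Bésineau [2], and its description through $b$-adic addition is used by Hosten, Janvresse and de la Rue [6]. Spiegelhofer and Stoll [9] prescribe digit sums along an arithmetic progression. Our Lemma 3.4 is related in spirit, but in a river each digit sum feeds back into the next term. The recurrence argument in §IV-C is of Lamperti's type [8]. Lemma 2.1 is a special case of the junctions analysed in [1].

### B. Outline

Section II introduces junctions, the gap chain and cells. Section III states the results and gives examples that mark their limits. Section IV contains the proofs, and §V describes what remains open.

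## II. Construction

We write $e(z)=e^{2\pi iz}$, and $\|z\|$ for the distance from $z$ to the nearest integer. The letter $c$ denotes positive constants depending only on $b$. Implied constants may depend on $b$ and on parameters that have been declared fixed.

### A. Junctions

**Lemma 2.1.** *Let $\delta\ge1$ be a multiple of $b-1$, and put $t=(\delta+1+s(\delta-1))/(b-1)$. Then $t$ is an integer and $b^t>\delta$. Every $n\ge0$ with $n\equiv b^t-\delta\pmod{b^{t+1}}$ satisfies $T(n)=T(n+\delta)$.*

*Proof.* The numerator of $t$ is congruent to $2\delta$ modulo $b-1$, and $b^t\ge1+(b-1)t>\delta$. Adding $\delta$ to $n$ changes only the last $t+1$ digits. Since $s(b^t-\delta)=(b-1)t-s(\delta-1)$,
$$s(n+\delta)-s(n)=1-(b-1)t+s(\delta-1)=-\delta.\qquad\blacksquare$$

For $b=10$ and $\delta=9$, the lemma says that $n$ and $n+9$ have the same successor whenever $n$ ends in $091$.

### B. The gap chain

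Let $\xi$ be a $b$-adic integer with independent uniform digits $d_0(\xi),d_1(\xi),\dots$. For $\delta\in\mathbb Z$ put
$$\Delta(\xi,\delta)=\sum_{i\ge0}\big(d_i(\xi+\delta)-d_i(\xi)\big).$$
Almost surely only finitely many terms are nonzero, and $\Delta(\xi,\delta)\equiv\delta\pmod{b-1}$. Since $\xi+\delta$ has the same law as $\xi$, the variables $\Delta(\xi,-\delta)$ and $-\Delta(\xi,\delta)$ have the same law.

The *gap chain* started at $h$ is the Markov chain
$$\delta_0=h,\qquad \delta_{k+1}=\delta_k+\Delta(\xi_k,\delta_k),$$
where $\xi_0,\xi_1,\dots$ are independent copies of $\xi$. The state 0 is absorbing.

**Lemma 2.2.** *If $\delta\ge1$ has $\ell$ digits and $\Delta=\Delta(\xi,\delta)$, then*
$$\mathbf E\Delta=0,\qquad \mathbf E\Delta^2\ge1,\qquad \mathbf E|\Delta|^3\ll\ell^3.$$

*Proof.* Let $\Gamma$ be the number of consecutive digits of $\xi$ equal to $b-1$, starting at position $\ell$. Then $\mathbf P(\Gamma\ge j)=b^{-j}$. Only the positions $0,\dots,\ell+\Gamma$ can change, so all partial sums of the series for $\Delta$ are bounded in modulus by $(b-1)(\ell+\Gamma+1)$. This gives the third bound. Each term of the series has mean zero, so dominated convergence gives $\mathbf E\Delta=0$.

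With probability $\delta/b^\ell\ge1/b$, the addition carries into position $\ell$. This event depends only on the last $\ell$ digits. On it, $\Delta$ is a function of those digits minus $(b-1)\Gamma$. Since $\Gamma$ is independent of those digits and $\operatorname{Var}((b-1)\Gamma)=b$, we get $\mathbf E\Delta^2\ge1$. ∎

### C. Cells

For a large integer $x$ put
$$L=\log_bx,\qquad J=\lceil4\log_bL\rceil,\qquad X=\lfloor x/b^J\rfloor. \tag{1}$$
The *cells* are the intervals $[Hb^J,(H+1)b^J)$ with $0\le H<X$. In the cell $H$, the map $T$ acts on the offset $y=n-Hb^J$ by
$$y\mapsto y+C+s(y),\qquad C=s(H). \tag{2}$$

We need some standard facts about the distribution of $s(H)$. Much more precise information on its mean is due to Delange [4].

**Lemma 2.3.** *Let $H$ be uniform on $\{0,\dots,X-1\}$, and let $\ell=\lfloor\log_bX\rfloor\ge1$. Then:*

1. $\mathbf Es(H)=\kappa\ell+O(1)$ *and* $\mathbf E(s(H)-\kappa\ell)^2\ll\ell$.
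2. $\mathbf P(|s(H)-\kappa\ell|>t)\ll e^{-ct^2/\ell}$ *for* $0\le t\le\ell$.
3. $|\mathbf E\,e(\theta s(H))|\ll e^{-c\ell\|\theta\|^2}$ *for all real* $\theta$.
4. $\mathbf P(s(H)=j)\ll\ell^{-1/2}$ *for all* $j$.

*Proof.* The expansion of $X$ partitions $[0,X)$ into intervals $[vb^{\ell-i},(v+1)b^{\ell-i})$ with $v<b^{i+1}$. There are at most $b-1$ intervals for each $0\le i\le\ell$, so the index $i$ has probability at most $(b-1)b^{-i}$. On such an interval, $s(H)$ is $s(v)$ plus a sum of $\ell-i$ independent uniform digits. Its conditional mean differs from $\kappa\ell$ by at most $b(i+1)$. This proves item 1.

For item 2, apply Hoeffding's inequality [5] when $b(i+1)\le t/2$. The other values of $i$ have total probability $O(b^{-t/(2b)})$.

The characteristic function of one digit has modulus at most $(b-2+2|\cos\pi\theta|)/b\le1-c\|\theta\|^2$. The values $i>\ell/2$ have total probability $O(b^{-\ell/2})$. This proves item 3, and item 4 follows by integrating over $\theta\in[0,1]$. ∎

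## III. Main results

### A. Statements

**Theorem 3.1.** *Fix $b\ge2$ and a river $(a_k)$. As $x\to\infty$,*
$$\#\{k:a_k<x\}=\frac{x}{\kappa\log_bx}+O\!\left(\frac{x\log\log\log x}{\log^2x}\right). \tag{3}$$
*Consequently,*
$$a_m=\kappa m\,(\log_bm+\log_b\log m)+O(m\log\log\log m). \tag{4}$$

**Theorem 3.2.** *Fix $b\ge2$ and $h\ge1$, and let $(\delta_k)$ be the gap chain started at $h$. For every $K$, the set*
$$\{n:T^K(n)=T^K(n+h)\}$$
*has natural density $\mathbf P(\delta_K=0)$. If the odd part of $b-1$ divides $h$, this density tends to $1$ as $K\to\infty$. In that case the rivers started at $n$ and $n+h$ merge for all $n$ outside a set of density zero.*

Let $\log^*x$ be the number of times $\log_2$ must be applied to $x$ to reach a value at most 1.

**Theorem 3.3.** *In every base, the rivers started in $[1,x]$ form $o(\log^*x)$ merging classes as $x\to\infty$.*

Theorems 3.2 and 3.3 rest on the following lemma. For an integer $r\ge0$, write $T_r(n)=n+r+s(n)$.

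**Lemma 3.4.** *Fix $K,m\ge1$, and let $n$ be uniform on $\{0,\dots,x-1\}$. As $x\to\infty$, the law of*
$$\big(n,T_r(n),\dots,T_r^K(n)\big)\bmod b^m$$
*tends to the uniform law on $(\mathbb Z/b^m\mathbb Z)^{K+1}$, uniformly in $0\le r\le\log_bx$.*

### B. Counterexamples

**Example 3.5.** The divisibility condition in Theorem 3.2 is necessary. We have
$$T^K(n+h)-T^K(n)\equiv2^Kh\pmod{b-1}.$$
If the odd part of $b-1$ does not divide $h$, the set in the theorem is therefore empty for every $K$. The last assertion of the theorem can fail as well. For $b=10$ and $h=1$, the rivers started at $n$ and $n+1$ never merge when $3\mid n$.

**Example 3.6.** No fixed number of steps suffices in Theorem 3.2. By Lemma 2.2, a positive gap has positive probability of not decreasing in one step. Hence $\mathbf P(\delta_K=0)<1$ for every $K$.

## IV. Proofs

### A. Proof of Theorem 3.1

We use the notation (1) and put $M=\kappa L$. Probabilities refer to a uniformly chosen cell $H$, and $C=s(H)$. The proof has six parts.

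#### 1) Central cells

Put $D=C+\kappa J-M$. Since $\log_bX=L-J+O(1)$, Lemma 2.3 gives
$$\mathbf ED=O(1),\qquad\mathbf ED^2\ll L. \tag{5}$$
Call a cell *central* if $|D|\le J\sqrt L$. The other cells have probability $O(e^{-cJ^2})=O(L^{-10})$, so they contain $O(xL^{-10})$ integers in all.

Consider a central cell lying entirely above $a_1$. Let $y_0<\dots<y_{n-1}$ be the offsets of the terms of the river in this cell. All steps taken from below $x$ have length $O(L)$. By (2), the steps taken from inside the cell have length $C+O(J)$, where $C\sim M$. Hence a subinterval of the cell of length $\lambda$ contains
$$\frac{\lambda}{C}\big(1+O(J/L)\big)+O(1) \tag{6}$$
terms. In particular, $n\asymp b^J/L\gg L^3$.

Define the *bias* of the cell by
$$\beta=\frac1n\sum_{k<n}s(y_k)-\kappa J=\sum_{i<J}\beta_i,\qquad\beta_i=\frac1n\sum_{k<n}d_i(y_k)-\kappa.$$
Trivially $|\beta|\le\kappa J$. Summing the steps in the cell gives
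$$n\,(M+D+\beta)=b^J+O(L). \tag{7}$$

#### 2) High positions

Suppose $i<J$ and $b^i\ge LJ$. Divide the cell into intervals of length $b^i$. The digit $d_i$ is constant on each interval and takes each value on equally many of them. By (6), each interval contains $(b^i/C)(1+O(1/J))$ terms. Therefore $\beta_i\ll1/J$.

#### 3) Regular cells

Call a central cell *regular* if
$$\|hC/q\|\ge J^6/q \tag{8}$$
for all integers $1\le h\le J$ and all powers $q$ of $b$ with $J^{10}\le q<bLJ$.

Fix $h$ and $q$. Over the central cells, $hC$ ranges in an interval of length $O(J^2\sqrt L)$. It can come within $J^6$ of only $O(J^2\sqrt L/q+1)$ multiples of $q$, and each multiple accounts for $O(J^6)$ values of $C$. By item 4 of Lemma 2.3, the probability that a cell is central and violates (8) is
$$O\big(J^8/q+J^6/\sqrt L\big).$$
There are $J$ values of $h$, and the $O(J)$ values of $q$ form a geometric progression. Summing, we obtain
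$$\mathbf P(\text{central but not regular})\ll J^{-1}+J^8L^{-1/2}\ll J^{-1}. \tag{9}$$

#### 4) Middle positions

Let the cell be regular, and suppose that $q=b^{i+1}$ satisfies $J^{10}\le q<bLJ$. Put $K=\lfloor q/J^4\rfloor$. By (2),
$$y_{k+t}=y_k+tC+O(KJ)\qquad(0\le t<K,\ k+t<n).$$
For $1\le h\le J$ and $k+K\le n$, condition (8) gives
$$\Big|\sum_{t<K}e(hy_{k+t}/q)\Big|\ll\frac1{\|hC/q\|}+\frac{hK^2J}{q}\ll\frac K{J^2}.$$
Split $\{0,\dots,n-1\}$ into runs of length $K$. The remainder has fewer than $K\ll n/J^2$ elements, so
$$\Big|\frac1n\sum_{k<n}e(hy_k/q)\Big|\ll J^{-2}.$$

We now use the Erdős–Turán inequality [7, Ch. 2, Theorem 2.5]. For real numbers $z_0,\dots,z_{n-1}$, the proportion of their fractional parts lying in a subinterval of $[0,1)$ differs from its length by
$$O\Big(\frac1J+\sum_{h\le J}\frac1h\Big|\frac1n\sum_{k<n}e(hz_k)\Big|\Big).$$
For $z_k=y_k/q$ this is $O(1/J)$. The digit $d_i(y)$ equals $d$ exactly when the fractional part of $y/q$ lies in $[d/b,(d+1)/b)$. Hence $\beta_i\ll1/J$.

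#### 5) The mean bias

The positions not covered by parts 2 and 4 satisfy $b^{i+1}<J^{10}$. There are $O(\log J)$ of them, and each has $|\beta_i|\le\kappa$. Thus $\beta\ll\log J$ in a regular cell.

In the other central cells we use $\beta\ll J$ together with (9). Summing over all central cells above $a_1$, we find
$$\sum|\beta|\ll X\log J. \tag{10}$$

#### 6) Summation

Expanding (7) gives
$$n=b^J\left(\frac1M-\frac{D+\beta}{M^2}+O\Big(\frac{D^2+J^2}{M^3}\Big)\right)+O(1).$$
Sum this over the central cells above $a_1$. Since $D\ll L$ in every cell, removing the noncentral cells does not affect the estimates (5). The initial cells and the interval $[Xb^J,x)$ contribute $O(b^J+a_1)$. By (5) and (10),
$$\#\{k:a_k<x\}=\frac xM+O\Big(\frac{x\log J}{L^2}\Big).$$
Since $\log J\asymp\log\log\log x$, this is (3).

Taking $x=a_m$ in (3) gives
$$a_m=m\big(\kappa\log_ba_m+O(\log\log\log a_m)\big).$$
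It follows that $\log a_m\sim\log m$, and then that $\log_ba_m=\log_bm+\log_b\log m+O(1)$. Substitution proves (4). ∎

### B. Proof of Lemma 3.4

#### 1) Reduction to one cell

Keep the notation (1). At the cost of $o(1)$ in total variation, we may take $n=Hb^J+y$, where $H<X$ and $y<b^J$ are independent and uniform. Put $C=r+s(H)$, so that $C=O(L)$. Define
$$y_0=y,\qquad y_{k+1}=y_k+C+s(y_k).$$
With probability $1-O(L/b^J)$, we have $T_r^k(n)=Hb^J+y_k$ for all $k\le K$. It therefore suffices to treat the residues of $y_0,\dots,y_K$ modulo $b^m$.

For large $x$ we always have $y_k<b^{J+1}$ for $k\le K$. Let $u$ be the least integer with $u\ge m$ and $b^u\ge Kb(J+1)$. Then
$$y_k=y+kC+E_k,\qquad E_k=\sum_{j<k}s(y_j),\qquad 0\le E_k<b^u. \tag{11}$$

#### 2) Slots

Fix $g$ with $b^g\ge K+2$, and put $w=2g+2$. Also fix a large integer $R$. Divide the digit positions $u,\dots,u+Rw-1$ into $R$ consecutive *slots* of length $w$. The lower $g$ positions of a slot form its *guard*, and the upper $g+2$ positions form its *body*.

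For $1\le t\le K$, a slot has *type $t$* if:

- both $y$ and $C$ have only zeros in its guard;
- the digits of $C$ in its body represent the number 1;
- the digits of $y$ in its body represent a number $\alpha\in\{b^g-t,\ b^{g+1}-t\}$.

These $2K$ values of $\alpha$ are distinct, so a slot has at most one type. Call a slot *active* if it has a type, and let $R_t$ be the number of slots of type $t$.

Put $q=b^{u+Rw}$. Then $q=O(J)$, so all slots lie below position $J$ when $x$ is large. By item 3 of Lemma 2.3, the law of $C\bmod q$ is within total variation distance $O(qe^{-cL/q^2})=o(1)$ of the uniform law, uniformly in $r$. Thus the slots are asymptotically independent, and each has type $t$ with limiting probability $2b^{-2w}$. The law of large numbers gives
$$\lim_{R\to\infty}\ \limsup_{x\to\infty}\ \sup_r\ \mathbf P\Big(\min_tR_t<b^{-2w}R\Big)=0. \tag{12}$$

#### 3) The contribution of the active slots

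Let $y^*$ and $C^*$ be obtained from $y$ and $C$ by setting the bodies of all active slots to zero. Suppose an active slot starts at position $p$. By (11), for $k\le K$,
$$(y^*\bmod b^p)+k(C^*\bmod b^p)+E_k<(K+2)b^p\le b^{p+g}.$$
So $y^*+kC^*+E_k$ has only zeros in the body of this slot. Moreover $\alpha+k<b^{g+2}$, so $\alpha+k$ fits in the body. It follows that
$$s(y_k)=s(y^*+kC^*+E_k)+\sum_{\text{active slots}}s(\alpha+k). \tag{13}$$

For a slot of type $t$, the two choices of $\alpha$ differ as follows:
$$s(b^{g+1}-t+k)-s(b^g-t+k)=\begin{cases}b-1,&k<t,\\0,&k\ge t.\end{cases}$$

Let $\mathcal F$ be generated by $C$, $y^*$ and the types of the slots. Let $B_t$ be the number of slots of type $t$ in which $\alpha=b^{g+1}-t$. Given $\mathcal F$, the variables $B_1,\dots,B_K$ are independent, and $B_t$ is binomial with parameters $R_t$ and $1/2$. Put $V_k=\sum_{t>k}B_t$. Then (13) becomes
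$$E_{k+1}=E_k+s(y^*+kC^*+E_k)+v_k+(b-1)V_k, \tag{14}$$
where $v_k$ is $\mathcal F$-measurable. By induction, given $\mathcal F$, the number $E_k$ is a function of $V_0,\dots,V_{k-1}$. Since $u\ge m$, we also have
$$y_k\equiv y^*+kC^*+E_k\pmod{b^m}. \tag{15}$$

#### 4) Characters

It suffices to show that $\mathbf E\Phi\to0$ for every nontrivial character
$$\Phi=e\Big(b^{-m}\sum_{j=0}^K\lambda_jy_j\Big),\qquad\lambda_j\in\mathbb Z/b^m\mathbb Z.$$
If only $\lambda_0$ is nonzero, then $\mathbf E\Phi=0$ because $y$ is uniform. Otherwise let $k+1\ge1$ be the last index with $\lambda_{k+1}\ne0$.

Condition on $\mathcal F$. By (14) and (15), $\Phi$ is then a function of $B=(B_1,\dots,B_K)$. Let $\eta$ be the vector which, when added to $B$, increases $B_{k+1}$ by one and, if $k\ge1$, decreases $B_k$ by one. This shift leaves $V_0,\dots,V_{k-1}$ unchanged and increases $V_k$ by one. So it leaves $E_0,\dots,E_k$ unchanged and increases $E_{k+1}$ by $b-1$. Whenever $B$ and $B+\eta$ are both possible, we therefore have
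$$\Phi(B+\eta)=\zeta\,\Phi(B),\qquad\zeta=e\big(\lambda_{k+1}(b-1)/b^m\big).$$
Here $\zeta\ne1$, because $b-1$ is coprime to $b$.

Let $\mu$ be the conditional law of $B$. A symmetric binomial law with $R_t\ge1$ trials is unimodal, and its largest probability is at most $R_t^{-1/2}$. Hence, if all $R_t\ge1$,
$$|1-\zeta|\,\big|\mathbf E(\Phi\mid\mathcal F)\big|\le\sum_{B\in\mathbb Z^K}|\mu(B+\eta)-\mu(B)|\le4\Big(\min_tR_t\Big)^{-1/2}.$$
Let $x\to\infty$ and then $R\to\infty$. By (12), $\mathbf E\Phi\to0$ uniformly in $r$. ∎

### C. Proof of Theorem 3.2

#### 1) Convergence to the gap chain

Let $n$ be uniform on $\{0,\dots,x-1\}$, let $r=r(x)$ satisfy $0\le r\le\log_bx$, and put
$$G_k=T_r^k(n+h)-T_r^k(n).$$
Fix integers $g_0=h,g_1,\dots,g_K$, and put $G=\max_k|g_k|$.

Let $z_k$ be the residue of $T_r^k(n)$ modulo $b^m$, and suppose that $G\le z_k<b^m-G$ for all $k<K$. Adding $g_k$ to $T_r^k(n)$ then affects only its last $m$ digits. Consequently $(G_0,\dots,G_K)=(g_0,\dots,g_K)$ holds exactly when
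$$s(z_k+g_k)-s(z_k)=g_{k+1}-g_k\qquad(0\le k<K).$$
The same statement holds for the gap chain, with $z_k=\xi_k\bmod b^m$.

By Lemma 3.4, the two probabilities of the path $(g_0,\dots,g_K)$ differ by at most $4KGb^{-m}+o(1)$. Since $m$ is arbitrary, the probability of each path converges to its probability under the gap chain. The set of paths is countable and the limits sum to 1, so the laws converge in total variation. In particular,
$$\mathbf P\big(T_r^K(n)=T_r^K(n+h)\big)\longrightarrow\mathbf P(\delta_K=0), \tag{16}$$
uniformly in $0\le r\le\log_bx$. The case $r=0$ is the first assertion of the theorem.

#### 2) The gap does not escape

There is an absolute constant $A$ such that, for all real $z$,
$$\sqrt{|1+z|}\le1+\frac z2-\frac{z^2}8+A|z|^3.$$
Take $z=\Delta(\xi,\delta)/\delta$ with $\delta\ge2$. Lemma 2.2 gives
$$\mathbf E\sqrt{|\delta+\Delta(\xi,\delta)|}\le\sqrt\delta\left(1-\frac1{8\delta^2}+O\Big(\frac{\log^3\delta}{\delta^3}\Big)\right).$$
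The right side is at most $\sqrt\delta$ once $\delta$ exceeds a constant $D_0$. By symmetry, the corresponding bound holds for $\delta<-D_0$.

Thus $\sqrt{|\delta_k|}$, started at any time and stopped when the chain enters $[-D_0,D_0]$, is a nonnegative supermartingale. It converges almost surely to a finite limit. Hence $\mathbf P(|\delta_k|\to\infty)=0$, and almost surely some state is visited infinitely often.

#### 3) Absorption

Suppose that the odd part of $b-1$ divides $h$. Since $\delta_k\equiv2^kh\pmod{b-1}$, the chain eventually takes only values divisible by $b-1$.

By Lemma 2.1 and symmetry, from each nonzero such value the chain jumps to 0 with positive probability. Since 0 is absorbing, almost surely none of these values is visited infinitely often. So the state visited infinitely often is 0, and $\mathbf P(\delta_K=0)\to1$.

For every $K$, the set of $n$ whose river does not merge with that of $n+h$ has upper density at most $\mathbf P(\delta_K\ne0)$. It therefore has density zero. ∎

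### D. Proof of Theorem 3.3

#### 1) A place where all steps are short

Let $r=\log^*x\ge3$, and put
$$e_1=r,\qquad e_{i+1}=b^{e_i-1},\qquad N=\sum_{i=1}^rb^{e_i}.$$
The exponents increase strictly and satisfy $e_{i+1}-2\ge2^{e_i-2}$. Hence $N>x$.

Suppose that $n<N\le T(n)$. The highest position at which $n$ and $N$ differ is some $e_i$, and the digit of $n$ there is 0. Thus $s(n)\le r-1+(b-1)e_i$. If $i\ge2$, then $n<N-b^{e_{i-1}}$ and
$$s(n)\le r+(b-1)b^{e_{i-1}-1}\le b^{e_{i-1}}.$$
This contradicts $T(n)\ge N$. So $i=1$ and $s(n)<br$.

Every river started in $[1,x]$ therefore enters $[N,N+br)$. For $0\le y<b^r$ we have
$$T(N+y)=N+T_r(y),$$
and this step has length at most $br$. So each of these rivers meets every interval $N+[jbr,(j+1)br)$ contained in $[N,N+b^r)$.

#### 2) An interval with few survivors

Fix $\varepsilon>0$. By Theorem 3.2, choose $K$ such that the gap chain started at $b-1$ has $\mathbf P(\delta_K\ne0)<\varepsilon$. Call $y$ *bad* if $T_r^K(y)\ne T_r^K(y+b-1)$.

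Apply (16) with $b^r$ in place of $x$. For large $r$, at most $2\varepsilon b^r$ values $y<b^r$ are bad. At least $b^r/(3br)$ of the intervals $[jbr,(j+1)br)$ lie in $[0,b^r/2)$. One of them, say $I$, contains at most $6\varepsilon br$ bad values.

As $y$ runs through a residue class modulo $b-1$ in $I$, the value of $T_r^K(y)$ changes only after a bad $y$. Hence
$$|T_r^K(I)|\le6\varepsilon br+b-1.$$
For large $r$, the first $K$ iterates of points of $I$ stay below $b^r$, so $T^K(N+I)=N+T_r^K(I)$. Every river started in $[1,x]$ meets this set. These rivers therefore form at most $6\varepsilon br+b-1$ classes. Since $\varepsilon$ is arbitrary, the theorem follows. ∎

## V. Conclusion

Theorem 3.1 settles the second term in the growth of every digitaddition sequence. In base 10 it reads
$$a_m=\tfrac92\,m\,(\log_{10}m+\log_{10}\log m)+O(m\log\log\log m).$$
The triple logarithm comes only from the last $O(\log\log\log x)$ digits, which are bounded trivially in §IV-A. Lemma 3.4 shows that the final digits are uniform for a bounded number of steps from a random start. It does not show this along one fixed river.

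Theorems 3.2 and 3.3 fall short of the merging conjecture. They show that rivers at a fixed admissible distance almost always merge, and that the number of classes grows more slowly than $\log^*x$. Two prescribed rivers, however, may be separated by a distance comparable to the step length $\kappa\log_bx$. Our independence lemma does not cover enough steps to close a gap of that size.
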